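# Beyond the accumulation point: logarithmic and log-log-periodic asymptotics for viscous conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known long-time expansions for the viscous p-system have terms of size $t^{-1+2^{-n-1}}$, and the best known remainder is $O(t^{-1}\log t)$. We continue the expansion past the accumulation point $t^{-1}$, for general strictly hyperbolic systems with Kawashima–Shizuta dissipation. We identify the terms of order $t^{-1}\log t$ and $t^{-1}$, and the term after them. For the p-system this last term is $t^{-1}(\log t)^{1-\beta}$ times a periodic function of $\log\log t$, where $\beta$ is an explicit function of the masses. In the genuinely nonlinear case the periodic function is nonconstant for a dense set of data.

## 1. Introduction and results

We study small solutions of
$$U_t+F(U)_x=(B(U)U_x)_x,\qquad U(x,t)\in\mathbb R^m,\qquad U(\cdot,1)=U_0. \tag{1.1}$$
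Starting at $t=1$ saves writing $1+t$. The main example is the p-system
$$a_t=b_x,\qquad b_t=a_x+2b_{xx}+\big(\mathsf g(a,b)+2\mathsf f(a,b)b_x\big)_x, \tag{1.2}$$
with $\mathsf f,\mathsf g$ smooth, $\mathsf f=O(|U|)$ and $\mathsf g=O(|U|^2)$.

### Previous results

Convergence to diffusion waves is due to Chern–Liu [2], Kawashima [4] and Liu–Zeng [8].

For (1.2), van Baalen, Popović and Wayne [9] found $N$ further terms, of size $t^{-1+2^{-n-1}}$, with an $L^2$ remainder $O(t^{-3/4+2^{-N-2}})$. They stated without proof that the full series leaves a remainder $O(t^{-3/4}\log t)$. They also expected their results to extend to full gas dynamics and MHD.

For barotropic Navier–Stokes flow, Koike [6] proved finite-order expansions with pointwise remainders. Li, Wang, Song and Xu [7] recently subtracted Koike's entire hierarchy and proved a pointwise bound that gives $O(t^{-1}\log t)$ in $L^\infty$. To my knowledge this is the best known rate. For scalar equations, where there is no hierarchy, Kato [3] identified a $t^{-1}\log t$ term.

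### Setting

Assume that $F,B$ are smooth near $0$ and that $F'(0)$ has simple real eigenvalues $\lambda_i$. Let $r_i,l_i$ be dual right and left eigenvectors, and assume $\nu_i:=l_iB(0)r_i>0$. Call a solution $U\in C([1,\infty);H^1)$ *admissible* if
$$\|U_0\|_1\le\varepsilon,\qquad \|U(t)\|_2\le\varepsilon t^{-1/4},\qquad \|\partial_x^3(1-\partial_x^2)^{-1}U(t)\|_2\le\varepsilon t^{-7/4}, \tag{1.3}$$
$$\langle x\rangle^{5/4}U_0\in L^1,\qquad \int|x||U(t)|^2dx\le C_1t. \tag{1.4}$$
No smallness is required in (1.4).

**Proposition 1.** Let $\varepsilon>0$ and $\langle x\rangle^{5/4}U_0\in L^1$. The solution is global and admissible in each of the following cases.

(i) The system is (1.2), and $U_0$ is small enough in $H^1\cap L^1$.

(ii) The system satisfies the Kawashima–Shizuta conditions recalled in §7, and $U_0$ is small enough in $H^s\cap L^1$ for a large fixed $s$.

The constant $C_1$ can be bounded in terms of $\|\langle x\rangle U_0\|_1$.

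Case (i) contains the class of data in [9]. Case (ii) contains the Navier–Stokes–Fourier system, and viscous, heat-conducting, resistive MHD at states with distinct characteristic speeds.

Put $Q=-\frac12F''(0)$ and
$$c_{ijk}=l_iQ(r_j,r_k),\quad c_{ij}=c_{ijj},\quad M_i=\int l_iU_0,\quad \mu_{ij}=\lambda_j-\lambda_i,\quad s_{ij}=\operatorname{sgn}\mu_{ij},\quad z_i=\frac{x-\lambda_it}{\sqrt t}.$$
Let $G_i(y,t)$ be the heat kernel with diffusivity $\nu_i$, and write $G_i(z)=G_i(z,1)$. Define
$$\bar M_i=\frac{\nu_i}{c_{ii}}\big(e^{c_{ii}M_i/\nu_i}-1\big),\quad \eta_i(z)=1+\frac{c_{ii}\bar M_i}{\nu_i}\int_{-\infty}^zG_i,\quad g_i=\frac{\bar M_iG_i}{\eta_i},\quad p_i=\Big(\frac{G_i}{\eta_i}\Big)',$$
with $\bar M_i=M_i$ if $c_{ii}=0$. Then $\theta_i=t^{-1/2}g_i(z_i)$ is the diffusion wave of mass $M_i$. It solves $\theta_t+\lambda_i\theta_x=\nu_i\theta_{xx}+c_{ii}(\theta^2)_x$.

For $j\ne i$ set
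$$\eta_{ij}=\eta_i(s_{ij}\infty),\qquad \Gamma_{ij}(z,\sigma)=\eta_{ij}\,\partial_z\frac{G_i(z-\mu_{ij}\sigma)}{\eta_i(z)}.$$
The long-tailed profiles are defined recursively by
$$e_i^{(1)}=\int g_i^2,\qquad g_i^{(n)}=\sum_{j\ne i}c_{ij}e_j^{(n)}\int_0^\infty\Gamma_{ij}(\cdot,\sigma)\,\sigma^{2^{-n}-1}d\sigma,\qquad e_i^{(n+1)}=2\int g_ig_i^{(n)}.$$
Finally, let $\mathcal K=(\kappa_{ij})$ have zero diagonal and off-diagonal entries
$$\kappa_{ij}=\frac{c_{ij}s_{ij}M_i}{2\nu_i}\,\Lambda\Big(\frac{s_{ij}c_{ii}M_i}{\nu_i}\Big),\qquad \Lambda(x)=\frac1{1-e^{-x}}-\frac1x,\quad\Lambda(0)=\frac12. \tag{1.5}$$
Write the spectral radius of $\mathcal K$ as $2^{-\beta}$. For small $\varepsilon$ we have $3\le\beta\le\infty$.

### Results

Let $\|u\|_{(t)}=\|u\|_2+t^{1/2}\|u_x\|_2$.

**Theorem 2.** There is $\varepsilon>0$, depending only on the system, such that every admissible solution satisfies
$$U=\sum_i\Big\{r_i\Big[\frac{g_i}{\sqrt t}+\sum_{n=1}^\infty\frac{g_i^{(n)}}{t^{1-2^{-n-1}}}+\frac{L_i\log t+D_i+\Omega_i(\log t)}{t}\,p_i\Big]+\frac{H_i}{t}\Big\}(z_i)+\mathcal R, \tag{1.6}$$
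where, for every $\beta'<\beta$ and $t\ge2$,
$$\|\mathcal R(t)\|_{(t)}\le C_{\beta'}\,t^{-3/4}(\log t)^{-\beta'},\qquad\text{hence}\qquad \|\mathcal R(t)\|_\infty\le C_{\beta'}\,t^{-1}(\log t)^{-\beta'}.$$
The series converges geometrically in $H^1(dz)$. The numbers $L_i$ and the profiles $H_i\in H^1(\mathbb R;\mathbb R^m)$, given by (4.3), depend on the data only through $M=(M_i)$. The $D_i$ are constants. Moreover,
$$\Omega_i=\sum_{j\ne i}c_{ij}\eta_{ij}Y_j,\qquad\text{where } Y\in C^1((0,\infty);\mathbb R^m)\text{ satisfies } Y(2\tau)=2\mathcal KY(\tau).$$

Truncating the series recovers the remainder rates of [9], with a smallness threshold independent of $N$.

For (1.2) we take $l_1U=a+b$ and $l_2U=a-b$, so that $\lambda_1=-1$, $\lambda_2=1$ and $\nu_i=1$. In the notation of [9], $c_{11}=-c_{21}=c_+$ and $c_{22}=-c_{12}=c_-$. The next two theorems show that the new terms really occur.

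**Theorem 3.** In (1.2), let $\mathsf g=\mathsf g_2a^2+\mathsf g_3a^3+O(a^4)$ with $\mathsf g_2\neq0$, and let $\mathsf f=\mathsf f_1a+O(a^2)$. Then
$$\binom{L_1}{-L_2}=\frac{8\mathsf g_3-4\mathsf g_2\mathsf f_1-3\mathsf g_2^2}{256\sqrt3\,\pi}\binom{M_1^3+\frac12M_2^3}{M_2^3+\frac12M_1^3}+O(|M|^4).$$
For barotropic Navier–Stokes flow with pressure $v^{-\gamma}/\gamma$, $\gamma\ge1$, and viscosity $2$, the numerator is $(\gamma+1)(7\gamma-1)/12>0$. In that case the $L^\infty$ bound $t^{-1}\log t$ of [7] is attained whenever $M\ne0$ is small.

**Theorem 4.** In case (i), suppose $c_+c_-M_1M_2\ne0$. Then
$$4^{-\beta}=\tfrac14|c_+c_-M_1M_2|\,\Lambda(c_+M_1)\,\Lambda(-c_-M_2),$$
and $\tau^{\beta-1}\Omega(\tau)$ is a periodic function of $\log\tau$ with period $\log16$.

Fix a nonzero $\phi\ge0$ in $C_c^\infty(1,2)$. For all large $\ell$, this periodic function is nonconstant for the data
$$U_0^\ell=U_0+e^{-\ell}\phi'(e^{-\ell/2}x)\,r_1 .$$

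The perturbation has zero mass and tends to $0$ in every $W^{k,p}$. So, if $c_+c_-\ne0$, such data are dense in the $H^1\cap L^1$ topology among those of case (i). They include smooth compactly supported data. For them, the error $\tilde{\mathcal R}$ made by omitting $\Omega$ from (1.6) satisfies
$$0<\limsup_{t\to\infty}\,t^{3/4}(\log t)^{\beta-1}\|\tilde{\mathcal R}(t)\|_2<\infty .$$
Thus the expansion in powers of $t$ cannot be continued beyond $t^{-1}$.

Our estimates are in $H^1$ and $L^\infty$; we do not prove spatially weighted bounds like those of [6, 7]. Unlike [9], we take the nonlinearities smooth, since their cubic terms enter $L_i$.

**Method.** At time $t$, wave $i$ feels wave $j$ as it was at times of order $\sqrt t$. This leads to a renewal equation linking $\tau=\log t$ to $\tau/2$, which we derive with an algebraically small error and then solve. The linearized Cole–Hopf transformation is used as in [3, 7]. Lemma 6 develops the splitting of sources in [9, §5]. Estimate (3.9) is in the spirit of the transversal interaction estimates of [1].

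## 2. Preliminaries

Fix $i$ and omit it where possible. Put $y=x-\lambda_it$, $z=y/\sqrt t$, $c=c_{ii}$ and $\mathcal L=\partial_t-\nu\partial_y^2$. Since $\mathcal L\eta(z)=0$ and $\nu\eta'=cg\eta$,
$$\mathcal L(\eta\varphi)=\eta\,(\mathcal L\varphi-2c\theta\varphi_y). \tag{2.1}$$

### The profiles

Define
$$J(x)=\int\frac{G(z-x)}{\eta(z)}dz,\qquad \mathcal H(x)=2\int g(z)\,\partial_z\frac{G(z-x)}{\eta(z)}dz .$$
The function $\mathcal H$ is Schwartz, with seminorms $O(|M|)$, and $\mathcal H(0)=2\int gp=0$.

By (2.1), $\varphi=G(y-x,t)/\eta$ solves $\mathcal L\varphi=2c\theta\varphi_y$. Its integral is $J(x/\sqrt t)$. Differentiating this integral at $t=1$ gives
$$c\,\mathcal H(x)=-\tfrac12xJ'(x). \tag{2.2}$$

For $j\neq i$ put
$$K^0_{ij}(\sigma)=\frac2\sigma\int g_i\,\Gamma_{ij}(\cdot,\sigma)=\frac{\eta_{ij}\mathcal H_i(\mu_{ij}\sigma)}{\sigma},\qquad K_{ij}=c_{ij}K^0_{ij},\qquad K_{ii}=0.$$
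These functions are also Schwartz, with seminorms $O(|M|)$. We have $J(0)=M_i/\bar M_i$ and $J(s_{ij}\infty)=1/\eta_{ij}$, so (2.2) gives
$$\int_0^\infty K_{ij}\,d\sigma=\frac{c_{ij}}{2c_{ii}}\Big(\frac{\eta_{ij}M_i}{\bar M_i}-1\Big)=\kappa_{ij}.$$
The case $c_{ii}M_i=0$ follows by continuity.

The recursion for the profiles reads
$$e^{(n+1)}=\int_0^\infty K(\sigma)\sigma^{2^{-n}}d\sigma\;e^{(n)}, \tag{2.3}$$
so $|e^{(n)}|\le(C|M|)^{n+1}$. For $0<\alpha\le\frac12$, the $l$-th derivative of $\int_0^\infty G(z-\mu\sigma)\sigma^{\alpha-1}d\sigma$ is at most $C_l\alpha^{-1}\langle z\rangle^{\alpha-1-l}$. To see this, cut off smoothly near $\sigma=0$ and integrate by parts in the rest. Hence
$$|\partial_z^lg_i^{(n)}|\le C_l\,2^n(C|M|)^{n+1}\langle z\rangle^{-3/2-l}, \tag{2.4}$$
and the series in (1.6) converges.

### Three lemmas on the heat equation

Let $|S|_{(t)}=\|S\|_1+t^{1/2}\|S_y\|_1$, so that $|uv|_{(t)}\le\|u\|_{(t)}\|v\|_{(t)}$. Define
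$$\mathcal C\psi=\partial_y\big(\psi/\eta(z)\big),\qquad \mathcal DS(t)=\mathcal C\int_1^te^{\nu(t-s)\partial^2}S(s)\,ds .$$
Then $\mathcal CG(\cdot,t)=t^{-1}p(z)$ and $\|\mathcal C\psi\|_{(t)}\lesssim t^{-1/2}\|\psi\|_2+t^{1/2}\|\psi_{yy}\|_2$. The standard heat kernel bounds therefore give
$$\|\mathcal Ce^{\nu(t-s)\partial^2}S\|_{(t)}\lesssim\min\big\{(t-s)^{-3/4}|S|_{(s)},\ t^{1/2}(t-s)^{-5/4}\|S\|_1\big\}. \tag{2.5}$$
For $s\le t/2$ and $0<\alpha\le1$ they also give
$$\Big\|\mathcal Ce^{\nu(t-s)\partial^2}S-t^{-1}p\!\int\! S\Big\|_{(t)}\lesssim t^{-3/4}\Big(t^{-\alpha/2}\big\||y|^\alpha S\big\|_1+\frac st\|S\|_1\Big). \tag{2.6}$$

We write $u\equiv_\delta v$ if $\|u-v-Dt^{-1}p(z)\|_{(t)}=O(t^{-3/4-\delta})$ for some constant $D$. In the lemmas, both $D$ and the error constant are controlled by the constants in the hypotheses.

**Lemma 5 (negligible sources).** Let $0<\delta\le1/48$. Suppose
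$$|S(t)|_{(t)}\lesssim t^{\delta-1},\qquad\int_t^\infty\|S(s)\|_1ds\lesssim t^{-12\delta},\qquad\big\||y|^{1/2}S(t)\big\|_1\lesssim t^{1/2}.$$
Then $\mathcal DS\equiv_\delta0$.

*Proof.* Bounded $t$ is covered by (2.5). For large $t$, let $D=\iint S$ and $h=t^{1-8\delta}$. By (2.6) with $\alpha=\frac12$, the times $s\le t^{1/8}$ contribute
$$Dt^{-1}p+O\big(t^{-3/4}(t^{-1/16}+t^{-3\delta/2})\big).$$
By the second bound in (2.5), the interval $[t^{1/8},t/2]$ contributes $O(t^{-3/4-3\delta/2})$, and $[t/2,t-h]$ contributes $O(t^{1/2}h^{-5/4}t^{-12\delta})=O(t^{-3/4-2\delta})$. By the first bound, $[t-h,t]$ contributes $O(h^{1/4}t^{\delta-1})=O(t^{-3/4-\delta})$. ∎

**Lemma 6 (moving sources).** Let $\mu\ne0$, $f^\mu(y,t)=f(y-\mu t,t)$ and $\bar f(t)=\int f\,dy$.

(a) Suppose $\mathcal Lf=f_1+\partial_yf_2$, with $\|f\|_{(t)}\lesssim t^{-1}$, $\|\partial_yf_2\|_1\lesssim t^{-3/2}$ and
$$\|\langle z\rangle^{3/2}f\|_1+t\|\langle z\rangle^{3/2}f_1\|_1+t^{1/2}\|\langle z\rangle^{1/2}f_2\|_1\lesssim t^{-3/4}.$$
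Then
$$\mathcal Df^\mu\equiv_{1/48}\mathcal C\int_1^\infty\bar f(s)G(y-\mu s,t)\,ds.$$
In particular this holds for $f=t^{-3/2}q(z)$ if
$$|q^{(l)}(z)|\lesssim\langle z\rangle^{-3-l}\qquad(l\le2). \tag{2.7}$$

(b) If $f=t^{-1}f_0(z)$ with $f_0$ Schwartz, then
$$\mathcal Df^\mu\equiv_{1/48}\mathcal C\int_0^\infty\bar f(s)G(y-\mu s,t)\,ds-\frac{f^\mu}{\mu\,\eta(\operatorname{sgn}(\mu)\infty)} .$$

*Proof.* Write $f=\bar fG(\cdot,t)+\Phi_y$ with $\Phi(\pm\infty)=0$. We have $e^{\nu(t-s)\partial^2}G(\cdot-\mu s,s)=G(\cdot-\mu s,t)$ and $\mathcal L(\Phi^\mu)=(\mathcal L\Phi-\mu\Phi_y)^\mu$. Therefore
$$\mathcal Df^\mu=\mathcal C\int_1^\infty\bar f(s)G(y-\mu s,t)\,ds+\frac1\mu\Big[\mathcal Ce^{\nu(t-1)\partial^2}\Phi^\mu(1)-\mathcal C\Psi+\mathcal D(\mathcal L\Phi)^\mu\Big],$$
where $\Psi=\Phi^\mu+\mu\int_t^\infty\bar f(s)G(y-\mu s,t)\,ds$. The first term in brackets is $\equiv_{1/48}0$ by (2.6).

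For the second term, integration by parts in $s$ gives
$$\Psi_y=f^\mu+\int_t^\infty\bar f'(s)G(y-\mu s,t)\,ds .$$
By Young's inequality, the last integral has $\|\cdot\|_{(t)}$-norm at most $C\|\bar f'\|_{L^2(t,\infty)}\lesssim t^{-1}$.

We also have $\|\Psi\,\partial_y(1/\eta)\|_{(t)}\lesssim t^{-1}$. Indeed, the integral in $\Psi$ contributes an exponentially small amount. In case (a), $\|\Phi\|_\infty\lesssim t^{-3/4}$ and $\|\Phi_y\|_2\lesssim t^{-1}$. In case (b), $\Phi^\mu$ and $\partial_y(1/\eta)$ are Schwartz profiles of width $\sqrt t$ at distance $|\mu|t$.

Thus $\mathcal C\Psi=f^\mu/\eta+O(t^{-1})$. In case (a) this is $O(t^{-1})$. In case (b) it gives the last term of the assertion.

For the third term in case (a), note that $\bar f'=\int f_1$ and
$$\mathcal L\Phi=f_2+\int_{-\infty}^y\big(f_1-\bar f'G(\cdot,t)\big).$$
The integrand has mean zero. Hence $\|\langle z\rangle^{1/2}\mathcal L\Phi\|_1\lesssim t^{-5/4}$ and $|\mathcal L\Phi|_{(t)}\lesssim t^{-1}$, and Lemma 5 applies with $\delta=1/48$. This proves (a). Under (2.7), take $f_2=0$.

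In case (b), $\Phi=t^{-1/2}\Phi_0(z)$ with $\Phi_0$ Schwartz. So $\mathcal L\Phi=t^{-3/2}q(z)$ with $q$ Schwartz and $\int q=0$, and (a) gives $\mathcal D(\mathcal L\Phi)^\mu\equiv_{1/48}0$. Finally, by (2.6), extending the $s$-integral to $(0,1)$ adds a term $\equiv_{1/48}0$. ∎

**Lemma 7 (sources at rest).** Let $q$ satisfy (2.7), and put $\bar q=\int\eta q$. There is $h\in H^1$ such that
$$\mathcal D\big(t^{-3/2}(\eta q)(z)\big)\equiv_{1/2}t^{-1}\big(\bar q\,p\log t+h\big)(z),\qquad 2c\int gh=\bar q\,J(0)-\int q. \tag{2.8}$$

*Proof.* Define
$$\Psi=\int_0^1\Big[e^{\nu(1-\sigma)\partial^2}\big(\sigma^{-1/2}(\eta q)(\cdot/\sqrt\sigma)\big)-\bar q\,G\Big]\frac{d\sigma}\sigma,\qquad h=(\Psi/\eta)'.$$
The bracket is $O(\sigma^{1/2})$ in $H^2\cap L^1$. Substituting $s=\sigma t$ shows that the heat Duhamel integral of $s^{-3/2}\eta q$ over $[s_0,t]$ equals
$$t^{-1/2}\Big(\bar q\,G\log(t/s_0)+\Psi+O_{H^2}\big(\sqrt{s_0/t}\big)\Big)(z).$$
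Taking $s_0=1$ gives the first claim.

Now add $\bar q\,G(y,t)\log s_0$ and let $s_0\to0$. We find that $\psi=t^{-1/2}(\bar q\,G\log t+\Psi)(z)$ solves $\mathcal L\psi=t^{-3/2}\eta q$. By (2.1), $\varphi=\psi/\eta$ solves $\mathcal L\varphi=2c\theta\varphi_y+t^{-3/2}q$. Integrating in $y$ and using $\int gp=0$ gives the second claim. ∎

## 3. Reduction of the system

Let $U$ be admissible, and fix $\delta=1/600$. In this section, constants depend on the solution only through $C_1$ and $\|\langle x\rangle U_0\|_1$. Constants that multiply $\varepsilon$ depend only on the system.

### Step 1. Diagonalization

Write (1.1) as $U_t+F'(0)U_x-B(0)U_{xx}=N(U)_x$. With $Q_3(U)=-\frac16F'''(0)(U,U,U)$,
$$N(U)=Q(U,U)+Q_3(U)+(B'(0)U)U_x+O(|U|^4+|U|^2|U_x|).$$
For small $\xi$, the matrix $-F'(0)+\mathrm i\xi B(0)$ has simple eigenvalues
$$-\lambda_i+\nu_i\,\mathrm i\xi+\omega_i(\mathrm i\xi)^2+O(\xi^3).$$
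It has analytic dual eigenvectors $r_i(\xi)=r_i+\mathrm i\xi r_i^1+\dots$ and $l_i(\xi)=l_i+\mathrm i\xi l_i^1+\dots$, normalized by $l_ir_i(\xi)=1$.

Take an even smooth cutoff $\chi$ with small support, equal to $1$ near $0$. Define $U^\flat$ by $\widehat{U^\flat}=\chi\hat U$, and let $U^\sharp=U-U^\flat$. By (1.3) and interpolation,
$$\|\partial_x^lU^\flat\|_2\lesssim\varepsilon t^{-1/4-l/2}\quad(l\le3),\qquad\|U^\sharp\|_{H^1}\lesssim\varepsilon t^{-7/4}. \tag{3.1}$$

Let $\mathsf l_i$ be the Fourier multiplier with symbol $\chi(\xi)l_i(\xi)$. Its kernel is Schwartz, and
$$\mathsf l_i=l_i+\mathsf k_1*\partial_x=l_i+l_i^1\partial_x+\mathsf k_2*\partial_x^2. \tag{3.2}$$
The kernels $\mathsf k_1,\mathsf k_2$ are integrable against every polynomial weight, because their Fourier transforms lie in every $H^s$.

Set $w_i=\mathsf l_iU$ and $N_i=\mathsf l_iN(U)$. Then $\widehat{U^\flat}=\sum r_i(\xi)\hat w_i$, and
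$$\mathcal L_iw_i=\partial_xN_i+\partial_x^3(\omega_iw_i+\mathsf m_i\partial_xw_i),$$
where $\mathsf m_i$ is a multiplier with bounded symbol. Let $\zeta_i$ be the response to the last term, with $\zeta_i(1)=0$. The response to a source $\partial_x^3f$ has $\|\cdot\|_{(t)}$-norm at most
$$Ct^{1/2}\int_1^t\min\big\{(t-s)^{-3/2}\|f_x\|_2,\ (t-s)^{-1/2}\|f_{xxx}\|_2\big\}ds. \tag{3.3}$$
Splitting at $t/2$ gives $\|\zeta_i\|_{(t)}\lesssim\varepsilon t^{-3/4}$.

Put
$$v_i=w_i-\zeta_i,\qquad u_i=v_i-\theta_i,\qquad V=\sum r_iv_i.$$
Then $\mathcal L_iv_i=\partial_xN_i$. Since $\zeta_i$ is band-limited, $\|\partial_x^2\zeta_i\|_2\lesssim\|\partial_x\zeta_i\|_2$. Hence $v_i$ and $u_i$ satisfy the first bound of (3.1) for $l\le2$. Moreover,
$$\tilde N_i:=N_i-l_iQ(V,V)\qquad\text{satisfies}\qquad|\tilde N_i|_{(t)}\lesssim t^{-1}. \tag{3.4}$$
This follows from three observations.

- We have $\|N(U)-N(U^\flat)\|_1\lesssim t^{-2}$, and both $\mathsf l_i$ and $\partial_x\mathsf l_i$ are bounded on $L^1$.
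- We have $|N(U^\flat)-Q(V,V)|_{(t)}\lesssim t^{-1}$, because $\|U^\flat-V\|_{(t)}+\|U^\flat_x\|_{(t)}\lesssim t^{-3/4}$ and $\|U^\flat\|_\infty\lesssim t^{-1/2}$.
- By (3.2), $|(\mathsf l_i-l_i)Q(V,V)|_{(t)}\lesssim|\partial_xQ(V,V)|_{(t)}\lesssim t^{-1}$.

### Step 2. A first bound

Since $\int u_i(1)=0$, the function $u_i(1)$ has a primitive $\varphi_i(1)$ with
$$\|\langle y\rangle^\alpha\varphi_i(1)\|_1\lesssim\|\langle x\rangle^{1+\alpha}U_0\|_1\qquad(0\le\alpha\le\tfrac14).$$
Solve $\mathcal L_i\varphi_i=N_i-c_{ii}\theta_i^2$ with this initial value. Then $u_i=\partial_x\varphi_i$.

Put $\Theta_j=\theta_j^2+2\theta_ju_j$. By (2.1), $\mathcal L_i(\eta_i\varphi_i)=\eta_i(N_i-c_{ii}\Theta_i)$. Hence
$$u_i=\sum_{j\ne i}c_{ij}\eta_{ij}\mathcal D_i\Theta_j+R_i,\qquad R_i=u_i^0+\mathcal D_iS_i,\qquad u_i^0=\mathcal C_ie^{\nu_i(t-1)\partial^2}\big[(\eta_i\varphi_i)(1)\big], \tag{3.5}$$
where
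$$S_i=\eta_i\Big[\tilde N_i+\sum_jc_{ij}u_j^2+\sum_{j\ne k}c_{ijk}v_jv_k\Big]+\sum_{j\ne i}c_{ij}(\eta_i-\eta_{ij})\Theta_j .$$
The last sum is exponentially small in $t$, as are the products $\theta_j\theta_k$ for $j\neq k$. Also $\|u_i^0\|_{(t)}\lesssim t^{-3/4}$.

Let $X=\max_i\sup_{t\le T}t^{1/2}\|u_i\|_{(t)}$. Then
$$|S_i|_{(t)}+|\theta_ju_j|_{(t)}\lesssim t^{-1}+\varepsilon Xt^{-3/4}.$$
Lemma 6(b) gives $\|\mathcal D_i\theta_j^2\|_{(t)}\lesssim t^{-1/2}$ for $j\ne i$. So (2.5) yields $X\le C'+C\varepsilon X$, uniformly in $T$. For small $\varepsilon$ we conclude that
$$\|u_i\|_{(t)}\lesssim t^{-1/2},\qquad E_i(t):=2t\int\theta_iu_i\,dx=O(t^{1/4}). \tag{3.6}$$

### Step 3. The transversal sources

We check that Lemma 6(a) applies to $f=\theta_ju_j$, written in the frame of wave $j$. In that frame $\partial_tu_j=\partial I$, where $I=\nu_j\partial u_j+N_j-c_{jj}\theta_j^2$. So we may take
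$$f_1=u_j\,\partial_t\theta_j-I\,\partial\theta_j,\qquad f_2=\theta_jI-\nu_i\partial(\theta_ju_j).$$
The hypotheses follow from the Gaussian decay of $\theta_j$, from (3.6), and from the bounds
$$\|\partial^2u_j\|_2\lesssim t^{-5/4},\qquad\Big|N_j-\sum_kc_{jk}\theta_k^2\Big|_{(t)}\lesssim t^{-3/4}.$$

For a scalar function $E$ on $[1,\infty)$, define
$$\mathcal T_{ij}[E](z,t)=\int_{t^{-1/2}}^\infty\Gamma_{ij}(z,\sigma)E(\sigma\sqrt t)\frac{d\sigma}\sigma .$$
Lemma 6 turns (3.5) into
$$u_i-R_i\equiv_{1/48}t^{-3/4}g_i^{(1)}(z_i)+\sum_{j\ne i}c_{ij}\Big(t^{-1}\mathcal T_{ij}[E_j](z_i,t)-\frac{\theta_j^2}{\mu_{ij}}\Big). \tag{3.7}$$

By (3.6), $\mathcal T_{ij}[E_j]$ and its $z$-derivative are $O(t^{1/8}\langle z\rangle^{-3/4})$. Near wave $j$ we have $|z_k|\asymp\sqrt t$ for $k\ne j$. Together with (2.4), this gives
$$\|u_i-R_i-t^{-3/4}g_i^{(1)}(z_i)\|_2\lesssim t^{-5/8},\qquad\Big|\theta_j(u_k-R_k)+\frac{c_{kj}}{\mu_{kj}}\theta_j^3\Big|_{(t)}\lesssim t^{-1-1/48}\quad(j\ne k). \tag{3.8}$$

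### Step 4. The interaction terms

Let $X'=\max_i\sup_{t\le T}t^{3/4-\delta}\|R_i\|_{(t)}$. By (3.4), (3.6) and (3.8), $|S_i|_{(t)}\lesssim t^{-1}+\varepsilon X't^{\delta-1}$. So (2.5) gives $X'\le C'+C\varepsilon X'$, and therefore
$$\|R_i\|_{(t)}\lesssim t^{\delta-3/4},\qquad|S_i|_{(t)}\lesssim t^{\delta-1}.$$

Averaging in time improves the bound on $\theta_jR_k$ for $j\ne k$. The kernel of $\mathcal C_ke^{\nu_k(t-s)\partial^2}$ is at most $C(t-s)^{-1}e^{-(y-y')^2/(C(t-s))}$. Its integral in $y$ against $|\theta_j|$ is at most
$$Ct^{-1/2}(t-s)^{-1/2}e^{-(y'-\mu_{kj}t)^2/(Ct)}.$$
Integrate this over $t\in[T,2T]$ with $t>s$, treating $t-s\le\sqrt T$ and $t-s>\sqrt T$ separately. The result is $O(T^{-1/4})$, uniformly in $y'$ and $s$. By Fubini's theorem,
$$\int_T^{2T}\|\theta_jR_k\|_1dt\lesssim T^{-1/4}\Big(1+\int_1^{2T}\|S_k\|_1ds\Big)\lesssim T^{\delta-1/4}. \tag{3.9}$$

### Step 5. The critical sources

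Define the Schwartz function $Z_i$ by
$$\hat Z_i(\xi)=\omega_i(\mathrm i\xi)^3\int_0^1e^{-\nu_i\xi^2(1-\sigma)}\hat g_i(\xi\sqrt\sigma)\,d\sigma .$$
Then $t^{-1}Z_i(z_i)$ is the response to $\omega_i\partial_x^3\theta_i$, started at time $0$. The times $s<1$ contribute $O(t^{-7/4})$ to it.

Apply (3.3) to $f=\omega_i(w_i-\theta_i)+\mathsf m_i\partial_xw_i$, which satisfies $\|f_x\|_2\lesssim s^{-1}$ and $\|f_{xxx}\|_2\lesssim s^{-7/4}$. Splitting at $t-s=t^{3/4}$ gives
$$\|\zeta_i-t^{-1}Z_i(z_i)\|_{(t)}\lesssim t^{-7/8}.$$
Interpolation between the first and third derivatives also gives $\|\partial_x(w_i-\theta_i)\|_{(t)}\lesssim t^{-7/8}$. Hence, in the norm $\|\cdot\|_{(t)}$,
$$U=\sum_j\Big[r_j(\theta_j+u_j)+t^{-1}(r_jZ_j+r_j^1g_j')(z_j)\Big]+O(t^{-7/8}), \tag{3.10}$$
and the same holds for $U^\flat$.

Insert (3.10) into $N(U^\flat)$. Use the second form of (3.2), the bound $\|\partial_x^2N(U^\flat)\|_1\lesssim t^{-3/2}$, and (3.6). This gives
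$$\tilde N_i=t^{-3/2}\sum_j\big[2c_{ij}g_jZ_j+l_iQ_3(r_j)g_j^3+d'_{ij}g_jg_j'\big](z_j)+O_{L^1}(t^{-9/8}),$$
where
$$d'_{ij}=2l_i^1Q(r_j,r_j)+2l_iQ(r_j,r_j^1)+l_i(B'(0)r_j)r_j .$$

By (3.8) and Step 4, $u_j^2=t^{-3/2}g_j^{(1)}(z_j)^2+O_{L^1}(t^{-9/8})$, and $\|u_ju_k\|_1\lesssim t^{-9/8}$ for $j\neq k$. The products $\theta_ju_k$ are described by (3.8) and (3.9). Accordingly, put
$$q_{ij}=c_{ij}\big[(g_j^{(1)})^2+2g_jZ_j\big]+d_{ij}g_j^3+d'_{ij}g_jg_j',\qquad d_{ij}=l_iQ_3(r_j)+2\sum_{k\ne j}\frac{c_{ijk}c_{kj}}{\lambda_k-\lambda_j}.$$
These functions satisfy (2.7). Consider the difference
$$S_i-t^{-3/2}\Big[(\eta_iq_{ii})(z_i)+\sum_{j\ne i}\eta_{ij}q_{ij}(z_j)\Big].$$
It satisfies the three hypotheses of Lemma 5.

- The first holds by Step 4.
- The second holds by the estimates just listed, since $12\delta<1/48$. Replacing $\eta_i$ by $\eta_{ij}$ in front of $q_{ij}$ costs only $O_{L^1}(t^{-2})$.
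- For the third, write $S_i=\eta_i(N_i-c_{ii}\Theta_i)-\sum_{j\neq i}c_{ij}\eta_{ij}\Theta_j$. The $\Theta_j$ are localized by $\theta_j$. By (1.4),
$$\big\||y|^{1/2}N_i\big\|_1\lesssim\big(t^{1/2}\|U\|_2+\||x|^{1/2}U\|_2\big)\|U\|_{H^1}\lesssim t^{1/2}.$$

Let $\bar q_i$ and $h_i$ be given by Lemma 7 for $q=q_{ii}$. Lemmas 5–7 and (3.7) now yield the reduction
$$u_i\equiv_\delta u_i^0+t^{-3/4}g_i^{(1)}-\sum_{j\ne i}\frac{c_{ij}}{\mu_{ij}}\theta_j^2+\frac1t\Big\{\bar q_i\,p_i\log t+h_i+\sum_{j\ne i}\mathcal T_{ij}\Big[c_{ij}E_j+\int q_{ij}\Big]\Big\}, \tag{3.11}$$
with the profiles evaluated at $z_i$.

## 4. The renewal equation and the proof of Theorem 2

Integrate (3.11) against $2t\theta_i$. All multiples of $p_i$ drop out, because $\int g_ip_i=0$. The vector $E=(E_i)$ therefore satisfies
$$E(t)=e^{(2)}t^{1/4}+e^*+\int_{t^{-1/2}}^\infty K(\sigma)E(\sigma\sqrt t)\,d\sigma+E^0(t)+O(t^{-\delta}),$$
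where
$$e_i^*=2\int g_ih_i+\sum_{j\ne i}\int q_{ij}\int_0^\infty K^0_{ij},\qquad E_i^0=2t\int\theta_iu_i^0 .$$
By (1.4) and (2.6) with $\alpha=\frac14$, we have $u_i^0\equiv_{1/8}0$. Hence $E^0=O(t^{-1/8})$.

Let $e^\infty=(I-\mathcal K)^{-1}e^*$. Define $A$ by
$$E(t)=\sum_{n\ge2}e^{(n)}t^{2^{-n}}+e^\infty+A(\log t), \tag{4.1}$$
and set $A(\tau)=0$ for $\tau<0$. By (2.3), for $\tau\ge0$,
$$A=\mathcal AA+\mathfrak f,\qquad\mathcal AA(\tau)=\int_{\mathbb R}k(\rho)A(\tau/2+\rho)\,d\rho,\qquad\mathfrak f(\tau)=E^0(e^\tau)+O(e^{-\delta\tau}). \tag{4.2}$$
Here $k(\rho)=e^\rho K(e^\rho)$, so $\int k=\mathcal K$ and $|k^{(l)}|\le C_l|M|e^{-|\rho|}$.

For small $\varepsilon$, the operator $\mathcal A$ is a contraction both on $L^\infty(0,\infty)$ and on $e^{\tau/4}L^\infty(0,\infty)$. By (3.6), $A$ lies in the second space. So $A$ equals its Neumann series and is bounded.

**Lemma 8.** There is a continuous $P:(0,\infty)\to\mathbb R^m$ with $P(2\tau)=\mathcal KP(\tau)$ such that $A-P=O(\tau^{-1-\beta'})$ as $\tau\to\infty$, for every $\beta'<\beta$.

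*Proof.* The function $\tilde A=\mathcal AA$ is smooth on $\mathbb R$, with bounded derivatives. The difference $A-\tilde A$ is bounded and $O(e^{-\delta\tau})$. Hence, for every $l$,
$$\tilde A^{(l)}=2^{-l}\mathcal A\tilde A^{(l)}+O(e^{-\delta\tau_+/2}).$$

Fix $0<\beta'<\beta$, put $\alpha=1+\beta'$, and take an integer $l\ge\alpha$. The weight $W(\tau)=(\tau_0+\tau_+)^{-\alpha}$ satisfies
$$W(\tau/2+\rho)\le2^\alpha(1+|\rho|/\tau_0)^\alpha W(\tau).$$
Since $\int|k|<1$, for large $\tau_0$ the operator $2^{-l}\mathcal A$ is a contraction on $WL^\infty(\mathbb R)$ as well as on $L^\infty(\mathbb R)$. Thus $\tilde A^{(l)}=O(W)$.

If $\tilde A^{(j+1)}=O(W)$, the mean value theorem gives
$$\tilde A^{(j)}(\tau)=2^{-j}\mathcal K\tilde A^{(j)}(\tau/2)+O(\tau^{-\alpha}).$$
For $j\ge1$, the matrix $2^{-j}\mathcal K$ has spectral radius less than $2^{-\alpha}$. Iterating the last relation then gives $\tilde A^{(j)}=O(W)$. Descending to $j=0$, we obtain
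$$\tilde A(\tau)=\mathcal K\tilde A(\tau/2)+O(\tau^{-\alpha}).$$

Let $\Pi$ be the spectral projection of $\mathcal K$ for the eigenvalues of modulus greater than $2^{-\beta-1}$, with $\Pi=0$ if $\beta=\infty$. The same iteration gives $(I-\Pi)\tilde A=O(\tau^{-\alpha})$.

If $\Pi=0$, take $P=0$. Otherwise take $\beta'$ so close to $\beta$ that those eigenvalues have modulus greater than $2^{-\alpha}$. With the inverse taken on the range of $\Pi$, set
$$P(\tau)=\lim_{n\to\infty}\mathcal K^{-n}\Pi\tilde A(2^n\tau).$$
The increments of this sequence are $O(\|\mathcal K^{-n}\Pi\|(2^n\tau)^{-\alpha})$, which is summable. So the limit exists locally uniformly, $P(2\tau)=\mathcal KP(\tau)$, and $P=\Pi\tilde A+O(\tau^{-\alpha})$. ∎

In particular, $P$ and $A$ are $O(\tau^{-\beta'})$. Define
$$Y(\tau)=-\int_{\tau/2}^\infty P.$$
Then $Y(2\tau)=2\mathcal KY(\tau)$ and $\int_0^{\tau/2}A=\text{const}+Y(\tau)+O(\tau^{-\beta'})$.

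It remains to insert (4.1) into (3.11). Write $\Gamma_{ij}=\eta_{ij}p_i\mathbf 1_{\sigma<1}+\Gamma^\natural_{ij}$. For $\sigma<1$ we have $\|\Gamma^\natural_{ij}(\cdot,\sigma)\|_{H^1}\lesssim\sigma$. Using Young's inequality for $\sigma>1$, we get
$$\Big\|\int_0^\infty\Gamma^\natural_{ij}(\cdot,\sigma)f(\sigma)\frac{d\sigma}\sigma\Big\|_{H^1}\lesssim\|f\|_{L^1(0,1)}+\|f/\sigma\|_{L^2(1,\infty)} .$$
Consequently, in $H^1(dz)$,
$$\begin{aligned}
\sum_{j\ne i}c_{ij}\mathcal T_{ij}\Big[\sum_{n\ge2}e_j^{(n)}s^{2^{-n}}\Big]&=\sum_{n\ge2}t^{2^{-n-1}}g_i^{(n)}-p_i\sum_{j\ne i}c_{ij}\eta_{ij}\sum_{n\ge2}2^ne_j^{(n)}+O(t^{-1/2}),\\
\mathcal T_{ij}[1]&=\tfrac12\eta_{ij}\,p_i\log t+\int_0^\infty\Gamma_{ij}^\natural\frac{d\sigma}\sigma+O(t^{-1/2}),\\
\mathcal T_{ij}[A_j\circ\log]&=\eta_{ij}\,p_i\big(\text{const}+Y_j(\log t)\big)+O\big((\log t)^{-\beta'}\big).
\end{aligned}$$

Put $n_{ij}=c_{ij}e_j^\infty+\int q_{ij}$. Then (3.10) and (3.11) give (1.6), with
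$$\begin{aligned}
L_i&=\bar q_i+\frac12\sum_{j\ne i}\eta_{ij}n_{ij},\\
H_i&=r_i\Big(Z_i+h_i+\sum_{j\ne i}n_{ij}\int_0^\infty\Gamma^\natural_{ij}\frac{d\sigma}\sigma\Big)+r_i^1g_i'+\sum_{k\ne i}\frac{c_{ki}\,r_k}{\lambda_k-\lambda_i}\,g_i^2 .
\end{aligned} \tag{4.3}$$
Every quantity in (4.3) is determined by $M$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

First consider any system in which all $c_{jj}\ne0$. Put
$$\vartheta_j=\frac{\omega_jc_{jj}-\nu_jd'_{jj}}{2\nu_j^2},\qquad I_j=\int g_j^3=\frac{M_j^3}{4\sqrt3\,\pi\nu_j}+O(|M|^4).$$
Omit the index $j$ for the moment. The Schwartz primitive $\tilde Z$ of $Z$ satisfies
$$-\tfrac12(z\tilde Z)'-\nu\tilde Z''=\omega g''.$$
Integrate this against $\eta$, using $z\eta'=-2\nu\eta''$ and $\nu\eta'=cg\eta$. Further integrations by parts then give
$$2c\int\eta gZ=\omega\int\eta g''=\frac{\omega c^2}{2\nu^2}\int\eta g^3,\qquad\int\eta gg'=-\frac c{2\nu}\int\eta g^3 .$$
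Hence $\bar q_j=(d_{jj}+c_{jj}\vartheta_j)I_j+O(|M|^4)$. The identity in (2.8) now gives
$$2\int g_j(h_j+Z_j)=\vartheta_jI_j+O(|M|^4).$$

By definition, $e_j^\infty=2\int g_jh_j+\sum_{k\ne j}n_{jk}\int_0^\infty K^0_{jk}$. Therefore
$$n_{ij}=(d_{ij}+c_{ij}\vartheta_j)I_j+O\big(|M|^4+|M|\max|n_{kl}|\big).$$
In particular $n_{ij}=O(|M|^3)$, and
$$L_i=(d_{ii}+c_{ii}\vartheta_i)I_i+\frac12\sum_{j\ne i}(d_{ij}+c_{ij}\vartheta_j)I_j+O(|M|^4). \tag{5.1}$$

Now take the system of Theorem 3. In the basis $r_1,r_2$,
$$F'(0)=\operatorname{diag}(-1,1),\qquad B(0)=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
It follows that
$$\omega_1=-\omega_2=\tfrac12,\qquad r_1^1=-\tfrac12r_2,\quad l_1^1=-\tfrac12l_2,\quad r_2^1=\tfrac12r_1,\quad l_2^1=\tfrac12l_1.$$
Also $c_{1jk}=-c_{2jk}=\mathsf g_2/4$. Thus
$$d_{1j}=-d_{2j}=\frac{\mathsf g_3}8-\frac{\mathsf g_2^2}{16},\qquad d'_{jj}=\frac{\mathsf f_1}2,\qquad\vartheta_j=\frac{\mathsf g_2}{16}-\frac{\mathsf f_1}4 ,$$
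and (5.1) becomes the stated formula. For Navier–Stokes flow, the same combination of coefficients appears in the residual computed in [7, §3].

For the $\gamma$-law, substitute $\mathsf g_2=-(\gamma+1)/2$, $\mathsf g_3=(\gamma+1)(\gamma+2)/6$ and $\mathsf f_1=-1$. This gives the stated numerator, so $|L|\asymp|M|^3$ for small $M$.

Finally, we compare with [7]. The profile subtracted there is $\theta_i+\Xi_i$, plus terms that are $O(t^{-1})$ in $L^\infty$. By [7, §2], Koike's sum $\Xi$ vanishes initially, satisfies $\|\partial_x^l\Xi\|_2\lesssim t^{-1/2-l/2}$, and solves, in our notation,
$$\mathcal L_i(\theta_i+\Xi_i)=\partial_x\sum_jc_{ij}(\theta_j^2+2\theta_j\Xi_j).$$
So $u=\Xi$ satisfies (3.5) and (3.6), with $u^0=0$ and $S_i$ exponentially small. Step 3 and §4 apply to it with all $q_{ij}=0$. They give
$$\Xi_i=\sum_{n\geq1}t^{-1+2^{-n-1}}g_i^{(n)}(z_i)+O_{L^\infty}(t^{-1}).$$
The remainder in [7] is therefore $L_it^{-1}(\log t)\,p_i(z_i)+O_{L^\infty}(t^{-1})$, up to the normalization of $l_i$. ∎

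## 6. Proof of Theorem 4

Here $\mathcal K^2=\kappa_{12}\kappa_{21}I$. With (1.5), this gives the formula for $\beta$. It also gives $\Omega(4\tau)=\pm4^{1-\beta}\Omega(\tau)$, and hence the periodicity.

**The forcing.** The data $U_0^\ell$ all have the same masses, and $\|\langle x\rangle U_0^\ell\|_1$ is bounded. So the kernel $k$ does not depend on $\ell$, and the error term in (4.2) is uniform in $\ell$.

By (3.2), up to functions bounded in $L^1(\langle y\rangle^{1/4}dy)$ uniformly in $\ell$, we have
$$(\eta_1\varphi_1)(1)=\eta_1(\infty)\,e^{-\ell/2}\phi(e^{-\ell/2}y),\qquad(\eta_2\varphi_2)(1)=0.$$
Apply (2.6) to the bounded parts. In the main part, replace the heat kernel at time $t-1$ by the one at time $t$, which changes $E^0$ by $O(t^{-1})$. We obtain, uniformly in $\ell$,
$$\mathfrak f(\tau)=\binom{\mathfrak h(\tau-\ell)}0+O(e^{-\delta\tau}),\qquad\mathfrak h(\tau)=\eta_1(\infty)\int\phi(x)\,\mathcal H_1(xe^{-\tau/2})\,dx=O(e^{-|\tau|/2}).$$

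Since $c_{ii}M_i\ne0$, the function $1/\eta_i$ is strictly monotone, and $J_i'$ never vanishes. By (2.2), each of $\mathfrak h$, $k_{12}$ and $k_{21}$ has a constant sign. In particular, $\int\mathfrak h\ne0$ and $\int|k_{ij}|=|\kappa_{ij}|$.

**A weighted bound.** Use the norm
$$\int_0^\infty(\tau_0+\tau)^{\beta-2}\big(|\kappa_{21}|^{1/2}|A_1|+|\kappa_{12}|^{1/2}|A_2|\big)d\tau .$$
A change of variables shows that, as $\tau_0\to\infty$, the norm of $\mathcal A$ is at most
$$2^{\beta-1}|\kappa_{12}\kappa_{21}|^{1/2}+o(1)=\tfrac12+o(1).$$
Fix a large $\tau_0$. The Neumann series gives
$$\int_0^\infty\langle\tau\rangle^{\beta-2}|A|\,d\tau\lesssim\int_0^\infty\langle\tau\rangle^{\beta-2}|\mathfrak f|\,d\tau\lesssim\ell^{\beta-2}. \tag{6.1}$$

**A nonzero Fourier coefficient.** Let $\mathfrak l$ be a complex left eigenvector of $\mathcal K$. Its first component $\mathfrak l_1$ is nonzero. Write its eigenvalue as $2^{-s}$, choosing the logarithm so that $\operatorname{Im}s\ne0$. Then $\operatorname{Re}s=\beta$.

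The function $\tau^s\,\mathfrak lP(\tau)$ is invariant under $\tau\mapsto2\tau$. Hence
$$\mathfrak c=\int_{T/2}^T\tau^{s-1}\,\mathfrak lP(\tau)\,d\tau$$
does not depend on $T$.

Let $W_T(\tau)=\tau^{s-1}\mathbf 1_{(0,T)}(\tau)$, and integrate (4.2) against $W_T\mathfrak l$:
$$\int W_T\,\mathfrak lA=\int W_T\,\mathfrak l\mathfrak f+2\iint W_T(2\tau-2\rho)\,\mathfrak l\,k(\rho)A(\tau)\,d\tau\,d\rho .$$
If $W_T(2\tau-2\rho)$ is replaced by $W_T(2\tau)$, the last term becomes $\int_0^{T/2}\tau^{s-1}\mathfrak lA\,d\tau$. The two weights differ by at most
$$C\langle\rho\rangle^{\beta-1}\Big(\langle\tau\rangle^{\beta-2}+\langle\tau\rangle^{\beta-1}\mathbf 1_{|2\tau-T|\le2|\rho|}\Big).$$
By (6.1), the first part contributes $O(\ell^{\beta-2})$. For fixed $\ell$, the contribution of the second tends to $0$ as $T\to\infty$, because $\tau^{\beta-1}A(\tau)\to0$.

Let $T\to\infty$ and use Lemma 8. We get
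$$\mathfrak c=\int_0^\infty\tau^{s-1}\,\mathfrak l\mathfrak f\,d\tau+O(\ell^{\beta-2})=\ell^{s-1}\,\mathfrak l_1\int\mathfrak h+O(\ell^{\beta-2}).$$
This is nonzero for large $\ell$.

Suppose that $\tau^{\beta-1}\Omega$ were constant. Since $c_{12}c_{21}\ne0$, the functions $\tau^{\beta-1}Y$ and $\tau^\beta P$ would be constant too. The integral defining $\mathfrak c$ would then be a constant multiple of $T^{\mathrm i\operatorname{Im}s}$. As it does not depend on $T$, it would vanish, which is a contradiction. ∎

## 7. Proof of Proposition 1

**(i)** Put $\mathsf h(U)=\mathsf g(U)+2\mathsf f(U)b_x$ and $\varrho=\xi^2/(1+\xi^2)$. The quantity
$$\mathcal E=|\hat a|^2+|\hat b|^2-(1+\xi^2)^{-1}\operatorname{Re}\big(\mathrm i\xi\hat a\,\overline{\hat b}\big)$$
is equivalent to $|\hat U|^2$. Direct differentiation and Young's inequality give
$$\partial_t\mathcal E+\tfrac14\big(\varrho|\hat U|^2+\xi^2|\hat b|^2\big)\le3|\hat{\mathsf h}|^2. \tag{7.1}$$
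So the linear propagator is $O(e^{-\varrho t/C})$.

Integrated with the weight $1+\xi^2$, (7.1) controls $U$ in $C_tH^1$ and $b_x$ in $L^2_tH^1$ by the data and $\|\mathsf h\|_{L^2_tH^1}$. Since $H^1$ is an algebra, a contraction argument gives a unique small solution on each unit time interval with small $H^1$ data.

Let $\varepsilon_0=\|U_0\|_{H^1\cap L^1}$. Let $X$ be the best constant in the two decay bounds of (1.3) on $[1,T]$, and suppose $X$ is small. Then (3.1) holds with $X$ in place of $\varepsilon$. With $\mathsf h^*=\mathsf h(U)-\mathsf h(U^\flat)$, we get
$$\|\mathsf h(U)\|_1\lesssim X^2t^{-1/2},\qquad\|\partial_x^l\mathsf h(U^\flat)\|_2\lesssim X^2t^{-3/4-l/2}\quad(l\le3),$$
$$\|\mathsf h^*\|_2\lesssim X^2t^{-9/4},\qquad\|\mathsf h^*\|_{H^1}\lesssim X\big(\|U^\sharp\|_{H^1}+\|b_x^\sharp\|_{H^1}\big).$$

For $l\le3$ and $t\ge2$, Duhamel's formula bounds $\|\partial_x^lU^\flat\|_2$ by a constant times
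$$\varepsilon_0t^{-\frac14-\frac l2}+X^2\!\int_1^{t/2}\!(t-s)^{-\frac34-\frac l2}s^{-\frac12}ds+X^2\!\int_{t/2}^t\!(t-s)^{-\frac12}s^{-\frac34-\frac l2}ds\lesssim(\varepsilon_0+X^2)\,t^{-\frac14-\frac l2}.$$

Next, integrate (7.1) with the weight $(1-\chi)^2(1+\xi^2)$. The right side is at most $C\|\partial_x^2\mathsf h(U^\flat)\|_2^2+C\|\mathsf h^*\|_{H^1}^2$, and the dissipation absorbs the second term. Hence $\|U^\sharp\|_{H^1}\lesssim(\varepsilon_0+X^2)t^{-7/4}$. Thus $X\lesssim\varepsilon_0+X^2$, and a continuity argument gives global existence and (1.3).

For (1.4), let $W=\min(|x|,R)$. Integration by parts, with $\|U\|_\infty^2\lesssim\varepsilon_0^2/t$, gives
$$\frac d{dt}\int W|U|^2\le C\|U\|_{H^1}^2+C\int W\mathsf g(U)^2\le Ct^{-1/2}+\frac{C\varepsilon_0^2}t\int W|U|^2 .$$
Apply Gronwall's inequality and let $R\to\infty$. The initial value is at most $\|U_0\|_\infty\|xU_0\|_1$.

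**(ii)** The Kawashima–Shizuta conditions are the following.

- There is an entropy $\mathsf e$ with $\mathsf e''>0$, such that $\mathsf e''F'$ is symmetric and $\mathsf e''B$ is symmetric and nonnegative.
- The kernel of $B(\mathsf e'')^{-1}$ does not depend on $U$.
- No eigenvector of $F'(0)$ lies in $\ker B(0)$.

They imply $\nu_i>0$. We use the classical decay theorem for such systems ([4], with the normal form of [5]; see also [8]). It states that, for $s$ large and $U_0$ small in $H^s\cap L^1$, there is a global solution in $C_tH^s$ with
$$\|\partial_x^lU(t)\|_2\le C\|U_0\|_{H^s\cap L^1}\,t^{-1/4-l/2}\qquad(l\le3).$$
This gives (1.3).

Normalize the entropy so that $\mathsf e(U)\asymp|U|^2$; its flux is then $O(|U|^2)$. Testing the entropy inequality with $W$ gives
$$\frac d{dt}\int W\mathsf e(U)\le C\|U\|_{H^1}^2\lesssim t^{-1/2},$$
and (1.4) follows. ∎
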